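# Embedding the dynamics of a single delay system into arbitrary networks of non-identical oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which stability properties of a single oscillator with delayed feedback are inherited by networks built from it. Consider a periodic solution that satisfies the generic conditions for stability at large delay. We prove that all locked states locally close to it are nonlinearly stable, in every directed network with positive normalized weights. The coupling need not be weak, the oscillators need not be identical, and each link may have its own delay. The admissible mismatch and the admissible size of perturbations are independent of the graph, its size, and the delays. As an application, we show that feed-forward rings with small disorder and arbitrary delays carry stable rotating waves, whose number grows at least linearly with the ring size and the total delay.

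## Introduction

A long delay line and a long feed-forward loop can support the same periodic dynamics. Periodic solutions of a delay equation reappear at arbitrarily large delays [1], where their stability is determined by limiting spectra [2]. Klinshov, Shchapin, Yanchuk, Wolfrum, D'Huys, and Nekorkin [3] showed that stability at large delay implies linear stability of the corresponding rotating waves in rings of identical oscillators, both for long and for instantaneous coupling.

Related linear theories cover synchrony in networks with a large common delay [4,5] and traveling waves in symmetric rings of all sizes [6]. The master stability approach has also been extended to nearly identical units, to leading order in the mismatch [7]. A recent extension to heterogeneous degrees with a common delay is exact under a simultaneous triangularization condition [8]. These methods reduce the spectral problem to network modes, which is generally impossible when nodes and links differ. Moreover, the spectral gap closes as the network or the delay grows, so linear stability alone gives no fixed neighborhood of stability. Nonlinear results without a gap are known for infinite networks of phase oscillators under conditions on the graph [9], and for wave trains in reaction-diffusion systems [10,11].

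In this paper we extend the stability transfer of [3] from rings to arbitrary networks, from identical to non-identical units, and from linear to nonlinear stability. All constants in the resulting bound are determined by the single oscillator and a smoothness bound for the units.

The main obstacle is that phase differences need not decay. A node may, for example, receive input from two groups that do not influence each other. We therefore construct a random walk on the paths of the network and show that the *sum* of squared phase differences along this walk is bounded. Norms of this type go back to [12,13]. We also use componentwise time shifts [14], modulation of the independent variable [15], projective contraction for operator products [16], and Fourier estimates for convolution powers [17].

Section I defines the embedded states and gives the main result. Section II constructs the random walk and proves a linear estimate, and Sec. III treats the nonlinear problem. Section IV applies the result to disordered rings and discusses the assumptions.

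## I. Periodic solutions of a single delayed oscillator and locked states in a network

Let $h$ be a nonconstant $T$-periodic solution of

$$\dot x(t)=f(x(t),x(t-\tau)),\qquad x\in\mathbb R^d,\quad f\in C^2. \tag{1}$$

We compare (1) with the network

$$\dot x_i(t)=\sum_{e\to i}c_e\,f_e\big(x_i(t),x_j(t-\sigma_e)\big). \tag{2}$$

The sum runs over the links $e$ entering node $i$, and $j=j(e)$ always denotes the source of $e$. The sets of nodes and links are finite or countable, and loops and multiple links are allowed. The delays $\sigma_e\ge0$ are arbitrary. The weights satisfy $c_e>0$ and $\sum_{e\to i}c_e=1$.

We fix a neighborhood $\mathcal U$ of the curve $(h(t),h(t-\tau))$ and a number $M$, and assume $\|f_e\|_{C^2(\mathcal U)}\le M$. Differences between the nodes, including differences in total input strength, are contained in the functions $f_e$.

If all $f_e=f$, then $x_i(t)=h(t+\theta_i)$ solves (2) whenever $\sigma_e+\theta_i-\theta_j\in\tau+T\mathbb Z$ on every link. For a ring, this is the compatibility condition of [3]. More generally, we call a solution

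$$X_i(t)=H_i(\Omega t+\theta_i),\qquad H_i\ \text{$T$-periodic},$$

**$\delta$-embedded** if, for all nodes and links,

$$\begin{gathered}\|f_e-f\|_{C^1(\mathcal U)}\le\delta,\qquad \|H_i-h\|_\infty\le\delta,\qquad|\Omega-1|\le\delta,\\ \operatorname{dist}(\Omega\sigma_e+\theta_i-\theta_j-\tau,\,T\mathbb Z)\le\delta.\end{gathered} \tag{3}$$

These conditions are local, so phase mismatches may accumulate along paths.

### Stability properties

Let $A(t)$ and $B(t)$ be the two partial derivatives of $f$ at $(h(t),h(t-\tau))$. We assume:

**(S1)** All Floquet exponents of $\dot q=A(t)q$ have negative real part.

For $\operatorname{Re}\lambda$ above a small negative number, we can then define a compact operator $L(\lambda)$ on continuous $T$-periodic functions. It maps $p$ to the periodic solution of

$$\dot q=(A(t)-\lambda)q+B(t)p(t-\tau).$$

Note that $L(0)h'=h'$. We further assume:

**(S2)** For $|\omega|\le\pi/T$, the spectrum of $L(\mathrm i\omega)$ lies in the open unit disc, except for the algebraically simple eigenvalue $1$ of $L(0)$.

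**(S3)** The continuation $\nu(\lambda)$ of this eigenvalue satisfies $\log\nu(\lambda)=-a\lambda+D\lambda^2+O(\lambda^3)$ with $D>0$.

The logarithms of the moduli of the eigenvalues of $L(\mathrm i\omega)$ form the asymptotic continuous spectrum. Thus (S1) and (S2) are the large-delay stability conditions of [2] in operator form. Condition (S3) adds that the tangency at $\omega=0$ is quadratic, as it generically is.

These conditions imply $a>0$. Indeed, $L$ is bounded and holomorphic on $\operatorname{Re}\lambda\ge0$, so the logarithm of its spectral radius is subharmonic [18] and bounded above. It is $2\pi\mathrm i/T$-periodic and nonpositive on the imaginary axis, and hence nonpositive in the half-plane. If $a\le0$, then (S3) would give $\nu(\lambda)>1$ for small $\lambda>0$, a contradiction.

**Theorem 1.** *Assume (S1)–(S3). There are $\delta_0,\varepsilon_0,C>0$, depending only on the oscillator (1), its solution $h$, $\mathcal U$, and $M$, with the following property. Let $X$ be a $\delta_0$-embedded state of any network (2). Let $x$ have a continuous history with $|x_i(t)-X_i(t)|\le\varepsilon\le\varepsilon_0$ for all $i$ and $t\le0$. Then $x$ exists for all times, and*

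$$|x_i(t)-X_i(t)|\le C\varepsilon\qquad\text{for all } i \text{ and } t\ge0. \tag{4}$$

*If the network is finite and strongly connected, there is a phase $|\vartheta|\le C\varepsilon$ such that*

$$|x_i(t)-X_i(t+\vartheta)|\le C\varepsilon\,2^{-t/t_*}. \tag{5}$$

*Only the time $t_*$ depends on the network and its locked state.*

The dependence of $t_*$ is unavoidable, since already for (1) the decay rate tends to zero with growing delay [2].

## II. A random walk associated with the linearized network

### A. Transfer operators along paths

We rescale time so that $T=\Omega=1$, which changes the mismatch in (3) by $O(\delta)$. We may take $\tau\in[1,2)$ and $\theta_i\in[0,1)$. At node $i$ we use the local time $s=t+\theta_i$, and we write

$$\sigma_e+\theta_i-\theta_j=\tau_e+m_e,\qquad|\tau_e-\tau|\le\delta,\qquad m_e\in\mathbb Z,\quad m_e\ge-3.$$

The constants $C,c>0$ and $\rho<1$ below may change from line to line but are independent of the network. Equation (2) and its derivative give $\|H_i-h\|_{C^2}=O(\delta)$.

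The forced variational equation is

$$v_i'=A_i(s)v_i+\sum_{e\to i}c_eB_e(s)\,v_j(s-\tau_e-m_e)+Q_i(s), \tag{6}$$

where $A_i=\sum_ec_e\partial_1f_e$ and $B_e=\partial_2f_e$ are evaluated along the locked state.

We cut time into cells $[k,k+1]$. In this way $v_i$ becomes a sequence $v_i(k)$ in $E=H^1([0,1];\mathbb C^d)$, and $Q_i$ a sequence in $L^2$. Let $(S^zu)(y)=u(y-z)$.

By (S1), the evolution operator $\Phi_i$ of $A_i$ decays exponentially, uniformly in $i$ for small $\delta$. Put

$$(R_iQ)(s)=\int_{-\infty}^s\Phi_i(s,s')Q(s')\,ds',\qquad K_eu=R_i[B_eu(\cdot-\tau_e)].$$

For solutions vanishing in the far past, (6) reads

$$v=\mathcal Kv+RQ,\qquad(\mathcal Kv)_i=\sum_{e\to i}c_eK_eS^{m_e}v_j. \tag{7}$$

The operators $R_i$ and $K_e$ are convolutions in $k$ with exponentially decaying operator-valued kernels. Hence the symbols $\hat K_e(\omega)=\sum_nK_e(n)e^{-\mathrm i\omega n}$ are holomorphic in a fixed strip around the real axis. There they differ by $O(\sqrt\delta)$ from the symbol $\hat K$ built from $A,B,\tau$. The square root appears because a shift by $\delta$ changes a cellwise $H^1$ function by $O(\sqrt\delta)$ in $L^2$.

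The substitution $u=e^{\mathrm i\omega s}p$ shows that the compact operator $\hat K(\omega)$ has the same nonzero eigenvalues as $e^{-\mathrm i\omega\tau}L(\mathrm i\omega)$, including multiplicities. Its critical eigenvalue is

$$\mu(\omega)=\exp\big(-\mathrm i(\tau+a)\omega-D\omega^2+O(\omega^3)\big).$$

Let $\eta,\eta_i\in E$ be the restrictions of $h',H_i'$ to a cell. Since the functions $H_i'$ solve (6) with $Q=0$,

$$\eta_i=\sum_{e\to i}c_e\hat K_e(0)\eta_j. \tag{8}$$

Let $\psi(\omega)$ be the left eigenvector for $\mu(\omega)$ with $\psi\eta=1$, and put $\Pi=I-\eta\psi(0)$. By (S2), we can choose an equivalent norm on $E$ with $\|\Pi\hat K(0)\Pi\|<1$.

The operators $\hat K_e$ do not commute, so we let the left eigenvector depend on a path. A path $\gamma$ starts at any node and follows finitely many links backwards, ending at $i=i(\gamma)$. For $e\to i$, its extension by $e$ is written $\gamma e$. Set $\xi_\gamma=\psi$ for paths of length zero, and

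$$\xi_{\gamma e}=\frac{\xi_\gamma\hat K_e}{\xi_\gamma\hat K_e\eta},\qquad\psi_\gamma=\frac{\xi_\gamma}{\xi_\gamma\eta_i}.$$

For $\omega=\delta=0$, this recursion is an affine contraction of $\{\xi:\xi\eta=1\}$ with fixed point $\psi(0)$. For complex $|\omega|\le2\omega_0$ and small $\omega_0,\delta$, it remains a contraction of a ball around $\psi(0)$, and it moves $\psi(\omega)$ by $O(\sqrt\delta)$. Therefore $\psi_\gamma=\psi+O(\sqrt\delta)$ uniformly in $\gamma$, and

$$\psi_\gamma\hat K_e=\mu_{\gamma e}\psi_{\gamma e},\qquad\mu_{\gamma e}=\psi_\gamma\hat K_e\eta_j=\mu+O(\sqrt\delta). \tag{9}$$

These functions are holomorphic in $\omega$ and real for imaginary $\omega$. The numbers

$$b_{\gamma e}=c_e\mu_{\gamma e}(0)=c_e\big(1+O(\sqrt\delta)\big)$$

are positive, and (8) gives $\sum_eb_{\gamma e}=\psi_\gamma(0)\eta_i=1$. They will serve as transition probabilities.

By Cauchy's estimates,

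$$\tilde\mu_{\gamma e}(\omega):=\frac{\mu_{\gamma e}(\omega)}{\mu_{\gamma e}(0)}=\exp\big(-\mathrm i\alpha_{\gamma e}\omega-D_{\gamma e}\omega^2+O(\omega^3)\big), \tag{10}$$

with real $\alpha_{\gamma e}=\tau_e+a+O(\sqrt\delta)$ and $D_{\gamma e}=D+O(\sqrt\delta)$. Decreasing $\omega_0$, we have $|\tilde\mu_{\gamma e}|\le e^{-D\omega^2/2}$ on $[-\omega_0,\omega_0]$.

### B. Norms defined by the random walk

Let $G_{\gamma e}$ be the Gaussian density with mean $\alpha_{\gamma e}$ and variance $2D_{\gamma e}$. Its Fourier transform agrees with (10) up to $O(\omega^3)$. On fields $u_\gamma(y)$, $y\in\mathbb R$, define the Markov operator

$$(Pu)_\gamma=\sum_eb_{\gamma e}\,G_{\gamma e}*S^{m_e}u_{\gamma e},$$

its potential operator $U=\sum_{n\ge0}P^n$, and the norms

$$[\![u]\!]_r=\sup_{\gamma,y}\,\big(U|u|^r\big)^{1/r},\qquad r=1,2.$$

Here $|u|$ is the norm of the value of $u$. A field on the network is identified with $u_\gamma(y)=u_{i(\gamma)}(\lfloor y\rfloor)$. We need five properties.

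**(N1)** *We have $\sup|u|\le[\![u]\!]_2\le[\![u]\!]_1$.* This follows from $U|u|^r\ge|u|^r$ and $|u|^2\le|u|\sup|u|$.

**(N2)** *Shifts in $y$ preserve both norms, and $[\![P|u|]\!]_r\le[\![u]\!]_r$.* Shifts commute with $P$, and the inequality follows from Jensen's inequality. Consequently, convolutions in $y$ or $k$ are bounded if their kernels have an integrable or summable majorant independent of $\gamma$.

**(N3)** *If $u$ is constant on cells, then $\sum_ec_e|u_{\gamma e}(y-m_e)|\le C(P|u|)_\gamma(y)$.* Indeed, $G_{\gamma e}\ge c$ on $[-2,2]$.

**(N4)** *For fixed $n_0$, the field $Y_i(k)=\sum_ec_e\mathbf 1\{-n_0\le k\le\sigma_e+n_0\}$ satisfies $[\![Y]\!]_1\le C(n_0)$. In particular, the indicator of a bounded number of consecutive cells has bounded norms.*

To prove this, consider the real time $t=y-\theta_{i(\gamma)}$. A step of the walk along $e$ changes it to $t-\sigma_e-\zeta$, where $\zeta$ is Gaussian with mean at least $a/2$ and bounded variance. For a small fixed $\lambda>0$ we thus have $\mathbb Ee^{-\lambda\zeta}\le\rho<1$. Put $\Psi(t)=\min\{1,e^{\lambda(t-n_0-1)}\}$. Then

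$$\mathbb E\,\Psi(t-\sigma_e-\zeta)\le\min\{1,\rho e^{\lambda(t-\sigma_e-n_0-1)}\}\le\Psi(t).$$

For $t\le\sigma_e+n_0+1$, the middle term is at most $\rho\Psi(t)$. Also, $\Psi\ge c(n_0)$ for $t\ge-n_0-1$. Hence $(I-P)\Psi\ge c(n_0)Y$, and summation along the walk gives the claim.

For a continuation $\gamma'$ of $\gamma$ by $n\ge1$ links, let $b$ be the product of its transition probabilities. Let $\alpha$ and $m$ be the sums of its drifts and of its integers $m_e$. We write $\check g(y)=(2\pi)^{-1}\int g(\omega)e^{\mathrm i\omega y}d\omega$.

**(N5)** *Let $g=g_{\gamma,\gamma'}$ be smooth, compactly supported, scalar or operator-valued symbols with*

$$\int\big|\partial_\omega^l(e^{\mathrm i\alpha\omega}g)\big|\,d\omega\le\Theta\,n^{(l-1)/2},\qquad l=0,2.$$

*Then $u\mapsto\sum_{\gamma'}b\,\check g*S^mu_{\gamma\gamma'}$ is bounded by $C\Theta$ in both norms.*

Indeed, integration by parts gives

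$$|\check g(y)|\le C\Theta\,n^{-1/2}\big(1+(y-\alpha)^2/n\big)^{-1}.$$

The convolution of the $n$ Gaussians along $\gamma'$ is at least $cn^{-1/2}$ for $|y-\alpha|\le\sqrt n$. The operator is therefore dominated by

$$C\Theta\sum_{l\in\mathbb Z}(1+l^2)^{-1}S^{l\sqrt n}P^n,$$

and (N2) applies.

### C. Uniform estimate for the variational equation

Choose the time origin so that $h'(0)\ne0$. Choose uniformly bounded real linear forms $\ell_i$ on $\mathbb R^d$ with $\ell_iH_i'(0)=1$. For any field $v$, let $\varphi_i(k)$ be the value of $\ell_iv_i$ at the left end of cell $k$. The deviation from a locally uniform phase shift is measured by

$$\begin{aligned}Z_i(k)^2={}&\|v_i(k)-\varphi_i(k)\eta_i\|_E^2+|\varphi_i(k+1)-\varphi_i(k)|^2\\&+\sum_{e\to i}c_e|\varphi_j(k-m_e)-\varphi_i(k)|^2.\end{aligned} \tag{11}$$

*For small $\delta$, if $Q$ and the solution $v$ of (6) vanish in the far past, then*

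$$\sup_{i,k}\|v_i(k)\|_E+[\![Z]\!]_2\le C[\![Q]\!]_1. \tag{12}$$

To prove this, put $g=RQ$ and normalize $[\![Q]\!]_1=1$, so that $[\![g]\!]_1\le C$. In real time, (7) is a Volterra equation, because $\sigma_e\ge0$. Its iterates $v^N=\sum_{n<N}\mathcal K^ng$ therefore converge to $v$ on every cell. By Fatou's lemma, it suffices to prove (12) for $v^N$, uniformly in $N$.

**Frequency splitting.** Choose smooth cutoffs $\chi_0,\chi_1$ with compact supports in $(-\omega_0,\omega_0)$ and $(0,2\pi)$, respectively, such that $\sum_n(\chi_0+\chi_1)(\omega+2\pi n)=1$. For a bounded sequence $u$, define

$$u^{(l)}(y)=\sum_k\check\chi_l(y-k)u(k),\qquad l=0,1.$$

Then $u=u^{(0)}+u^{(1)}$ at the integers. The splitting commutes with $\mathcal K$, and $[\![g^{(l)}]\!]_1\le C$.

Symbols act on these band-limited functions by convolution, after multiplication by a fixed, slightly wider cutoff. Convolving with the kernel of that cutoff and using the Cauchy–Schwarz inequality, we obtain for every such function

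$$\sup_{|y'-y|\le1}|u(y')|^2\le C\int\frac{|u(y-z)|^2}{1+z^2}\,dz. \tag{13}$$

By (S2) and compactness, a fixed power of $\hat K$ has norm at most $1/4$ on a complex neighborhood of $\operatorname{supp}\chi_1$. For small $\delta$, every product of $n$ symbols $\hat K_e$ is thus bounded there by $C\rho^n$. Replacing the weights $c_e$ by $b_{\gamma e}$ costs a factor $(1+C\sqrt\delta)^n$, which we absorb into $\rho^n$. Cauchy's estimates then give (N5) with $\Theta=Cn^2\rho^n$. Summing over $n$,

$$[\![(v^N)^{(1)}]\!]_1\le C. \tag{14}$$

**The phase component.** Put $p^N_\gamma=\psi_\gamma(v^N_i)^{(0)}$ and $q_\gamma=\psi_\gamma g_i^{(0)}$, so that $[\![q]\!]_1\le C$. By (9),

$$p^N=\sum_{n<N}\Lambda^nq,\qquad(\Lambda u)_\gamma=\sum_eb_{\gamma e}\tilde\mu_{\gamma e}S^{m_e}u_{\gamma e}.$$

Consider a product of $n$ symbols (10), multiplied by $e^{\mathrm i\alpha\omega}$. The first two derivatives of its exponent are $O(n|\omega|)$ and $O(n)$. Its $l$-th derivative is therefore bounded by $Cn^{l/2}e^{-cn\omega^2}$ for $l\le2$.

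If the first factor is replaced by $\tilde\mu_{\gamma e}-\hat G_{\gamma e}=O(\omega^3)$, this bound improves by a factor $n^{-3/2}$. Hence (N5) yields

$$[\![\Lambda^nq]\!]_1\le C,\qquad[\![(\Lambda-P)\Lambda^nq]\!]_1\le C(n+1)^{-3/2}.$$

For $p=p^N$ it follows that

$$\tilde q:=(I-P)p=q-\Lambda^Nq+\sum_{n<N}(\Lambda-P)\Lambda^nq$$

satisfies $[\![\tilde q]\!]_1\le C$. Since $[\![p]\!]_1<\infty$, we have $P^np\to0$ pointwise. Thus $p=U\tilde q$, and $\sup|p|\le C$.

**Increments of the phase.** The mean square increment in one step of the walk is

$$\Gamma_\gamma(y)=\sum_eb_{\gamma e}\int G_{\gamma e}(z)\,|p_{\gamma e}(y-m_e-z)-p_\gamma(y)|^2dz.$$

It satisfies $\Gamma=(P-I)|p|^2+2\operatorname{Re}(\bar p\,\tilde q)$. The first term telescopes along the walk, so

$$[\![\Gamma]\!]_1\le\sup|p|^2+2\sup|p|\,[\![\tilde q]\!]_1\le C.$$

For $|z|\le1$, we compare both $p_\gamma(y)$ and $p_\gamma(y-z)$ with $p_{\gamma e}(y-m_e-z')$, and average over $e$ and $|z'|\le1$. This gives

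$$|p_\gamma(y)-p_\gamma(y-z)|^2\le C\big(\Gamma_\gamma(y)+\Gamma_\gamma(y-z)\big),$$

and therefore

$$[\![p-S^zp]\!]_2\le C(1+|z|),\qquad z\in\mathbb R. \tag{15}$$

The link differences $\Delta_{\gamma e}=S^{m_e}p_{\gamma e}-p_\gamma$ satisfy

$$\sum_ec_e\int_{-1}^1|\Delta_{\gamma e}(y-z)|^2dz\le C\Gamma_\gamma(y)+2\int_{-1}^1|p_\gamma(y)-p_\gamma(y-z)|^2dz.$$

Together with (13) and (15), this yields

$$\Big[\!\!\Big[\sum_ec_e\sup_{|y'-y|\le1}|\Delta_{\gamma e}(y')|^2\Big]\!\!\Big]_1\le C. \tag{16}$$

**The remaining component.** Let $\Pi_\gamma=I-\eta_i\psi_\gamma$ and $r^N_\gamma=\Pi_\gamma(v_i^N)^{(0)}$. The iteration $v^{N+1}=\mathcal Kv^N+g$ gives

$$r^{N+1}=\mathcal Mr^N+Jp^N+\Pi_\gamma g^{(0)},\qquad r^0=0, \tag{17}$$

where

$$(\mathcal Mr)_\gamma=\sum_ec_e\Pi_\gamma\hat K_e\Pi_{\gamma e}S^{m_e}r_{\gamma e},$$

$$(Jp)_\gamma=\sum_ec_e\Pi_\gamma\hat K_e\eta_j\,\Delta_{\gamma e}+\Big(\Pi_\gamma\sum_ec_e\hat K_e\eta_j\Big)p_\gamma.$$

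The first part of $Jp$ is controlled by (16). The symbol in the second part vanishes at $\omega=0$ by (8). Its kernel therefore has integral zero, and it is uniformly $O((1+|y|)^{-4})$. Applying (15), we obtain $[\![Jp^N]\!]_2\le C$.

For small $\omega_0$ and $\delta$, the symbols $\Pi_\gamma\hat K_e\Pi_{\gamma e}$ are close to $\Pi\hat K(0)\Pi$ and have norm at most $\rho<1$. As in the proof of (14), the norms of $\mathcal M^n$ are summable. Hence (17) gives $[\![r^N]\!]_2\le C$.

At the integers we now have

$$v_i^N=\eta_ip_\gamma+\tilde r_\gamma,\qquad\tilde r=r^N+(v^N)^{(1)}.$$

By (13), the cellwise constant version of $\tilde r$ also has bounded $[\![\cdot]\!]_2$ norm. This proves the supremum bound in (12). Moreover, $\varphi_i=p_\gamma+O(|\tilde r_\gamma|)$. Inserting this into (11) and using (13), (15), (16), and (N3), we obtain $[\![Z]\!]_2\le C$. This completes the proof of (12).

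## III. Nonlinear stability of the embedded states

### A. Modulation of time

We first convert the history into a forcing term. Leave $x$ unchanged for $t\ge0$, and replace it for $t<0$ by

$$X_i(t)+\max\{t+1,0\}\,\big(x_i(0)-X_i(0)\big).$$

The modified function solves (2) with an additional term $F_i$, where

$$|F_i(t)|\le C\varepsilon\sum_ec_e\mathbf 1\{-1\le t\le\sigma_e\}. \tag{18}$$

We keep the name $x$ for it and pass to local times.

Suppose that $|x_i-H_i|\le C\beta$ up to some time, where $\varepsilon\le\beta\ll1$. The equation then gives $|x_i'-H_i'|\le C\beta$. By transversality, there are unique small numbers $\varphi_i(k)=O(\beta)$ with

$$\ell_i\big(x_i(k-\varphi_i(k))-H_i(0)\big)=0.$$

We interpolate $\varphi_i$ linearly and set

$$w_i(s)=x_i(s-\varphi_i(s))-H_i(s),\qquad v_i=w_i+\varphi_iH_i'.$$

This $\varphi_i(k)$ agrees with the one in (11). On cell $k$, both $\|w_i\|_E$ and $|\varphi_i'|$ are bounded by $CZ_i(k)$.

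Put $s'=s-\tau_e-m_e$. The input through link $e$ is

$$x_j(s'-\varphi_i(s))=(H_j+w_j)(s'+\zeta),\qquad\zeta=\varphi_j(s'+\zeta)-\varphi_i(s).$$

For $s$ in cell $k$, we have $|\zeta|\le\min\{1/2,CZ_e\}$, where

$$Z_e=|\varphi_j(k-m_e)-\varphi_i(k)|+Z_i(k)+\sum_{l=0}^3Z_j(k-m_e-l).$$

Write $\bar\zeta$ for the supremum of $|\zeta|$ on the cell. Then

$$|w_j(s'+\zeta)-w_j(s')|\le\int_{-\bar\zeta}^{\bar\zeta}|w_j'(s'+z)|\,dz,$$

which is $O(Z_e^2)$ in $L^2$ of the cell. Similarly, $\varphi_j(s'+\zeta)-\varphi_j(s')=O(Z_e^2)$. The input therefore differs from $H_j(s')$ by $O(Z_e)$ uniformly, and it equals

$$H_j(s')+v_j(s')-\varphi_i(s)H_j'(s')+O_{L^2}(Z_e^2).$$

Taylor expansion of $f_e$ now gives

$$w_i'=-\varphi_i'H_i'+A_iw_i+\sum_ec_eB_e\big(v_j(s')-\varphi_iH_j'(s')\big)+Q_i.$$

Here $Q_i$ consists of the time-changed forcing (18) and terms of size $\sum_ec_eZ_e^2$. We add $(\varphi_iH_i')'$ and use $H_i''=A_iH_i'+\sum_ec_eB_eH_j'(s')$. This shows that $v$ solves (6), with

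$$\|Q_i(k)\|_{L^2}\le C\Big(\varepsilon Y_i(k)+Z_i(k)^2+\sum_ec_e\sum_{l=0}^3Z_j(k-m_e-l)^2\Big). \tag{19}$$

The field $Y$ is that of (N4), with $n_0=3$. Note that (19) contains only differences of phases, and not the phases themselves.

### B. A bound independent of the network

We prove by induction on $n$ that

$$\sup_i\sup_{t\le n}|x_i(t)-X_i(t)|\le\beta,\qquad[\![Z\mathbf 1_{k\le n}]\!]_2\le\beta, \tag{20}$$

where $\beta$ is a multiple of $\varepsilon$ chosen below. For $n=-20$, both quantities vanish.

Assume (20). By Gronwall's inequality, the solution exists and stays within $C\beta$ of $X$ up to time $n+20$. The construction above then applies and gives $Z\le C\beta$ for $k\le n+15$. By (N4),

$$[\![Z\mathbf 1_{k\le n+15}]\!]_2\le C\beta.$$

Let $Q^*=Q\mathbf 1_{k\le n+12}$. Since $m_e\ge-3$, estimate (19) and properties (N2)–(N4) give

$$[\![Q^*]\!]_1\le C(\varepsilon+\beta^2).$$

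By causality, the solution of (6) with forcing $Q^*$ coincides with $v$ for $t\le n+12$. Applying (12), we bound $v$, $\varphi$, and $w$ there by $C(\varepsilon+\beta^2)$. We also obtain this bound for $[\![Z\mathbf 1_{k\le n+1}]\!]_2$.

Consequently, both quantities in (20), with $n+1$ in place of $n$, are at most $C_1(\varepsilon+\beta^2)$. Here $C_1\ge1$ is independent of $n$, $\beta$, and the network. We choose $\beta=2C_1\varepsilon$ and take $\varepsilon_0$ so small that $2C_1\beta\le1$. The induction closes. This proves (4), together with

$$[\![Z]\!]_2\le C\varepsilon. \tag{21}$$

### C. Convergence in finite networks

Let the network be finite and strongly connected, with $N$ nodes and maximal delay $\bar\sigma$. Constants $C'$ may now depend on the network. Let $W(y)$ be the maximum of $Z_i(k)$ over all nodes and all $|k-y|\le\bar\sigma+10$.

Every node is reached with positive probability within $N$ steps, and Gaussian densities are positive. Hence $W^2\le C'\sum_{n=1}^NP^nZ^2$, and (21) gives $[\![W]\!]_2\le C'\varepsilon$.

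The mean step length of the walk is at most $C'$. By Markov's inequality, a walk started at $y=2n_1$ stays in $[n_1,3n_1]$ for $\lfloor n_1/(2C')\rfloor$ steps with probability at least $1/2$. For large $n_1$, there is therefore a point $t_1\in[n_1,3n_1]$ with

$$W(t_1)\le C'\varepsilon/\sqrt{n_1}.$$

By connectivity and (11), all phases in the corresponding window lie within $C'W(t_1)$ of a common value $\vartheta_1=O(\varepsilon)$. Also, $|w_i|\le CW(t_1)$ there. For $n_1$ large enough, independently of $\varepsilon$, this implies

$$|x_i(t)-X_i(t+\vartheta_1)|\le\varepsilon/2,\qquad t_1-\bar\sigma\le t\le t_1.$$

Time translates of $X$ satisfy the same hypotheses, so we can repeat the argument from $t_1$. The distance is halved in each step, and the phase corrections form a geometric series. Together with (4), this gives (5) with $t_*=3n_1$. Theorem 1 is proved.

## IV. Rotating waves in rings with disorder

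### A. Existence without a resonance condition

Theorem 1 concerns locked states that exist. For the ring

$$\dot x_n(t)=f_n\big(x_n(t),x_{n-1}(t-\sigma_n)\big),\qquad n\in\mathbb Z/N\mathbb Z, \tag{22}$$

existence can also be guaranteed uniformly.

**Theorem 2.** *Assume (S1)–(S3). There are $\delta_*,c_*>0$, independent of $N$ and of the delays, with the following property. Every ring (22) with $\|f_n-f\|_{C^1(\mathcal U)}\le\delta_*$ and $\|f_n\|_{C^2(\mathcal U)}\le M$ has at least*

$$\Big\lfloor c_*\Big(N+\sum_n\sigma_n\Big)\Big\rfloor$$

*distinct $\delta_0$-embedded periodic orbits. Each of them attracts all histories within distance $\varepsilon_0$.*

To prove this, set $T=1$ and look for solutions $x_n(t)=H_n(\Omega t+\theta_n)$. We first solve

$$\Omega H_n'=f_n\big(H_n,H_{n-1}(\cdot-\tau_n)\big),\qquad\psi(0)(H_n-h)=0, \tag{23}$$

for the profiles and the lags $\tau_n$. Phases with $\tau_n\equiv\Omega\sigma_n+\theta_n-\theta_{n-1}\pmod1$ then exist precisely when

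$$\Xi(\Omega):=\sum_n(\Omega\sigma_n-\tau_n)\in\mathbb Z.$$

Let $R=(d/ds-A)^{-1}$ on periodic functions, and put $u_n=H_n-h$. Equation (23) becomes

$$u_n-L(0)u_{n-1}+(\tau_n-\tau)h'=-(\Omega-1)Rh'+\mathcal N_n. \tag{24}$$

We use the maximum over $n$ of $\|u_n\|_{C^1}+|\tau_n-\tau|$ as norm. Let $|\Omega-1|\le\delta_1$ and $\delta_*\le\delta_1^2$. On a ball of radius $C\delta_1$, the remainder $\mathcal N$ has size $O(\delta_1^2)$ and Lipschitz constant $O(\delta_1)$.

The left side of (24) has an inverse bounded independently of $N$. Indeed, applying $\psi(0)$ determines $\tau_n-\tau$. The rest is solved by a Neumann series, since $L(0)$ has spectral radius less than one on $\ker\psi(0)$. For small $\delta_1$, the contraction principle thus gives a solution of size $O(\delta_1)$ that depends continuously on $\Omega$.

From $L'(0)=-RL(0)$ we obtain $\psi(0)Rh'=-\nu'(0)=a$. Hence

$$\tau_n=\tau-a(\Omega-1)+O(\delta_1^2),$$

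uniformly in $n$ and $N$. Since $a>0$, for small $\delta_1$ it follows that

$$\Xi(1+\delta_1)-\Xi(1-\delta_1)\ge\delta_1\Big(aN+2\sum_n\sigma_n\Big).$$

Every integer in this range gives a locked state, and different integers give different values of $\Omega$.

The corresponding orbits are distinct. Otherwise $x_1$ would have two periods differing by $O(\delta_1)$, and hence an oscillation of size $O(\delta_1)$. This is impossible for a profile $O(\delta_1)$-close to the nonconstant function $h$. Finally, we take $\delta_1$ small enough for (3) and apply Theorem 1.

### B. An example and the role of the assumptions

The assumptions can hold at any coupling strength. For $\kappa,r_0>0$, the Stuart–Landau oscillator

$$\dot z=(r_0^2-\kappa+\mathrm i-|z|^2)z+\kappa e^{\mathrm i\tau}z(t-\tau)$$

has the solution $h=r_0e^{\mathrm it}$. Writing $z=h(1+u)$ and linearizing gives

$$\dot u=-\kappa u-r_0^2(u+\bar u)+\kappa u(t-\tau).$$

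The instantaneous exponents are $-\kappa$ and $-\kappa-2r_0^2$. The eigenvalues of $L(\lambda)$ are

$$\frac{\kappa e^{-\mathrm in\tau}}{\lambda+\mathrm in+\kappa},\qquad\frac{\kappa e^{-\mathrm in\tau}}{\lambda+\mathrm in+\kappa+2r_0^2},\qquad n\in\mathbb Z.$$

Thus (S1)–(S3) hold, with $a=1/\kappa$ and $D=1/(2\kappa^2)$. This includes the case $\kappa>r_0^2$, in which the uncoupled units do not oscillate.

The spectral assumptions are necessary up to borderline cases. A single node with a loop of delay $\tau_k=\tau+kT$ is one of the networks (2). By [2], the solution $h$ is exponentially unstable for all large $k$ if an instantaneous exponent or a point of the asymptotic continuous spectrum has positive real part.

Positivity of the weights cannot be dropped either. Take one node with $f_e=f$ and two loops, with weights $1+\epsilon$ and $-\epsilon$ and delays $\tau_k$ and $\tau_{k+l}$. Every root near zero of

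$$e^{\lambda\tau_k}=\nu(\lambda)\big(1+\epsilon-\epsilon e^{-\lambda lT}\big)$$

is a Floquet exponent of $h$. Fix $l$ so large that the right side has modulus greater than one at $\lambda=\mathrm i\omega$, where $\omega=\pi/(lT)$.

Now put $\lambda=\mathrm i\omega_k+z/\tau_k$, with $\omega_k\tau_k\in2\pi\mathbb Z$ and $\omega_k\to\omega$. As $k\to\infty$, the equation converges locally uniformly to $e^z=(1+2\epsilon)\nu(\mathrm i\omega)$. Hurwitz's theorem gives a root with positive real part for large $k$. Thus an arbitrarily small negative weight can destabilize the embedded state.

## V. Conclusions

For a periodic solution of a single delayed oscillator satisfying (S1)–(S3), we have obtained the following results.

1. Every locked state that is locally close to this solution is nonlinearly stable, in any network with positive normalized weights. The admissible mismatch, the admissible perturbation, and the amplification factor do not depend on the graph or the delays.

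2. In finite strongly connected networks, this whole uniform neighborhood converges exponentially to the locked orbit, with an asymptotic phase.

3. Feed-forward rings with small disorder carry at least $\lfloor c_*(N+\sum_n\sigma_n)\rfloor$ stable rotating waves. No compatibility or resonance condition is required.

4. The spectral assumptions are necessary except in borderline cases, and the statement fails if negative weights are allowed.

We have not treated the borderline spectral cases or coupling by Dirac pulses. For networks with disorder other than rings, the existence of a locked state remains a separate question. Whenever such a state exists and satisfies (3), its stability follows from that of the single oscillator at large delay.
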